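\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\eqd{\stackrel{d}{=}}
\def\el{\mathrm{ell}}
\def\hy{\mathrm{hyp}}
\def\nil{\mathrm{nil}}

\begin{document}
\title{\bf The Admissible Exponents of Operator-Self-Similar Stable and Operator-Stable Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine all triples of matrices $(E,D,B)$ for which there is a proper, stochastically continuous, $(E,D)$-operator-self-similar random field with stationary increments that is operator-stable with exponent $B$. No commutativity or diagonalizability is assumed, and all boundary cases are decided. For $\alpha$-stable fields the criterion is that the eigenvalues of $D$ have positive real parts and $\sup_{r\ge1}\|r^D\|^{\alpha\wedge1}\|r^{-E}\|<\infty$. When $B$ has Jordan blocks at the Cauchy index, further boundary exponents appear, and they are realized by multiplicative cascades. We also remove the assumption of properness from the theorem of Li and Xiao on the existence of the space-scaling exponent.
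\end{abstract}

\section{Introduction}

A process is self-similar if a change of time scale has the same effect on its law as a change of space scale. Lamperti \cite{L62} proved that the space factor must be a power $r^H$. For a nonzero real symmetric $\alpha$-stable (S$\alpha$S) process with stationary increments, the possible indices are exactly
\begin{equation}\label{classical}
0<H\le\max(1,1/\alpha);
\end{equation}
see \cite[Chapter 7]{ST94}. Hudson and Mason \cite{HM82} and Sato \cite{S91} studied scaling of the state space by linear operators, and Bierm\'e, Meerschaert and Scheffler \cite{BMS07} studied such scaling of the parameter space. Li and Xiao \cite{LX11} combined the two in the following definition. Here $\eqd$ is equality of finite-dimensional distributions and $r^E=\exp(E\ln r)$.

\begin{defn}
Let $E$ be a $d\times d$ matrix with spectrum in the open right half-plane. An $\R^m$-valued random field $X=\{X(t),t\in\R^d\}$ is \emph{wide-sense operator-self-similar} (w.o.s.s.) with time-scaling exponent $E$ if, for each $r>0$, there are a non-random matrix $A(r)$ and a non-random function $a_r$ such that
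\begin{equation}\label{woss}
\{X(r^Et)\}\eqd\{A(r)X(t)+a_r(t)\}.
\end{equation}
It is \emph{$(E,D)$-o.s.s.} if this holds with $A(r)=r^D$ and $a_r\equiv0$.
\end{defn}

The field is \emph{proper} if, for every $t\ne0$, the law of $X(t)$ is full, that is, not carried by an affine hyperplane. It has \emph{stationary increments} if $\{X(t+s)-X(s)\}\eqd\{X(t)\}$ for every $s$. We call it \emph{$B$-stable} (operator-stable with exponent $B$) if, for every $n$, the sum of $n$ independent copies of $X$ has the law of $n^BX$ plus a non-random function. The choice $B=I/\alpha$ gives the $\alpha$-stable fields.

Li and Xiao \cite[Theorem 2.1]{LX11} showed that one can take $A(r)=r^D$ in (\ref{woss}) when $X$ is proper and stochastically continuous. They then constructed $(E,D)$-o.s.s.\ S$\alpha$S fields with stationary increments. Let $a$ be the smallest real part of an eigenvalue of $E$, and $H$ the largest real part of an eigenvalue of $D$. Their harmonizable fields \cite[Theorem 2.6]{LX11} require $H<a$. Their moving averages \cite[Theorem 2.5]{LX11} require $H<\beta$ for a regularity index $\beta$, and $\beta\le a$ by \cite[Section 2]{BMS07}.

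Kremer and Scheffler \cite{KS19} extended both constructions to operator-stable laws, under sufficient conditions on the spectra and with kernels commuting with $B$. Didier, Meerschaert and Pipiras \cite{DMP17} described the set of exponents of a given field. Representations in the Gaussian case are given in \cite{BDP14,SSH22}, and operator-scaling stable limits of random ball models in \cite{BDW18}. To our knowledge, the exact range of the exponents has not been determined, even for $B=I/\alpha$.

The purpose of this paper is to find that range, and so to obtain the operator form of (\ref{classical}).

\begin{defn}
A triple $(E,D,B)$ is \emph{admissible} if there is a stochastically continuous, proper, $B$-stable, $(E,D)$-o.s.s.\ random field with stationary increments.
\end{defn}

Section 2 states the results. Theorem \ref{t1} is the theorem of Li and Xiao without properness. Theorem \ref{t2} gives the exact range for stable fields. It is a special case of the main result, Theorem \ref{t3}, which lists all admissible triples. Section 3 proves Theorem \ref{t1} and the necessity part of Theorem \ref{t3}, and Section 4 contains the constructions.

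Several tools are borrowed. The Lie group arguments follow \cite{HM82,LX11,DMP17}. The Markov chain in Section 3 is a version of Furstenberg's CP-chain \cite{F08}. The first construction in Section 4 adapts Takenaka's fields \cite{T91} and random wavelet expansions \cite{C01}, and the second uses Mandelbrot's cascades \cite{KP76}.

We use the following notation. As in \cite{LX11}, $Q(\R^n)$ is the set of matrices whose eigenvalues have positive real parts. The set $M(\R^n)$ consists of the matrices whose eigenvalues have nonnegative real parts, those on the imaginary axis being simple roots of the minimal polynomial. By the Jordan form, $A\in Q(\R^n)$ if and only if $r^A\to0$ as $r\downarrow0$, and $A\in M(\R^n)$ if and only if $r^A$ stays bounded as $r\downarrow0$.

Each real matrix is uniquely a sum $A=A_\el+A_\hy+A_\nil$ of commuting real matrices, where $A_\el$ is semisimple with imaginary spectrum, $A_\hy$ is diagonalizable over $\R$, and $A_\nil$ is nilpotent. All three are polynomials in $A$. We put $\bar A=A_\hy+A_\nil$.

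For $A\in Q(\R^n)$, let $\tau_A$ be the radial part under $A$ \cite[Section 2]{BMS07}. It is continuous, vanishes only at $0$, tends to infinity at infinity, and satisfies $\tau_A(r^Ax)=r\tau_A(x)$. We write $\tau=\tau_E$. The letter $C$ denotes a finite constant which may change from line to line, and $f\asymp g$ means $C^{-1}g\le f\le Cg$.

\section{Main results}

Throughout, $d,m\ge1$, $E\in Q(\R^d)$, and $a$ is the smallest real part of an eigenvalue of $E$.

The first theorem strengthens Theorem 2.1 and Corollary 2.2 of \cite{LX11}. Properness is not assumed, and the drift is continuous at the origin even when $X(0)$ is random.

\begin{thm}\label{t1}
Let $X$ be a stochastically continuous w.o.s.s.\ random field with time-scaling exponent $E$. There are $D\in M(\R^m)$ and a continuous function $\zeta:\R^d\to\R^m$ such that $X-\zeta$ is $(E,D)$-o.s.s. Conversely, for every $D\in M(\R^m)$ there is a proper, stochastically continuous $(E,D)$-o.s.s.\ Gaussian field.
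\end{thm}

Stationarity of the increments ties $D$ to $E$ and to the index of stability.

\begin{thm}\label{t2}
Let $0<\alpha\le2$, let $D$ be an $m\times m$ matrix, and let $H$ be the largest real part of its eigenvalues. The following statements are equivalent.
\begin{itemize}
\item[(i)] There is a stochastically continuous, proper, $(E,D)$-o.s.s.\ S$\alpha$S random field with stationary increments.
\item[(ii)] $D\in Q(\R^m)$ and $\sup_{r\ge1}\|r^D\|^{\alpha\wedge1}\,\|r^{-E}\|<\infty$.
\item[(iii)] $D\in Q(\R^m)$, and either $H<a\max(1,1/\alpha)$, or
\[
H=a\max(1,1/\alpha),\qquad E-aI\in M(\R^d),\qquad HI-D\in M(\R^m).
\]
\end{itemize}
\end{thm}

For general $B$ we need a class of real polynomials. Let $\mathcal P$ consist of
\begin{equation}\label{classP}
\begin{array}{ll}
\varphi(x)=\lambda x, & 0\le\lambda\le1,\quad\text{and}\\[2pt]
\varphi(x)=\lambda x+\sigma x^2+x^3\chi(x),\quad & 0<\lambda<1,\ \ \sigma>0,\ \ \chi\text{ any polynomial.}
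\end{array}
\end{equation}

\begin{thm}\label{t3}
Let $D$ and $B$ be real $m\times m$ matrices. The triple $(E,D,B)$ is admissible if and only if the following four conditions hold.
\begin{itemize}
\item[(C1)] $D\in Q(\R^m)$ and $B-\frac12I\in M(\R^m)$.
\item[(C2)] $\bar DB=B\bar D$ and $\bar BD=D\bar B$, and there is an inner product on $\R^m$ for which both $D_\el$ and $B_\el$ are skew-symmetric.
\end{itemize}
Under {\rm(C2)}, $\R^m$ is the direct sum of the spaces $V_{h,b}=\ker(D_\hy-hI)\cap\ker(B_\hy-bI)$.
\begin{itemize}
\item[(C3)] If $V_{h,b}\ne\{0\}$, then $h\le a\max(1,b)$.
\item[(C4)] If $V_{h,b}\ne\{0\}$ and $h=a\max(1,b)$, then $E-aI\in M(\R^d)$, and the restrictions $P$ of $D_\nil/a$ and $N$ of $B_\nil$ to $V_{h,b}$ satisfy
\[
\begin{cases}
P=0,&\text{if }b<1,\\
V_{h,b}=\operatorname{span}\bigcup_{\varphi\in\mathcal P}\ker\big(P-\varphi(N)\big),&\text{if }b=1,\\
P=N,&\text{if }b>1.
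\end{cases}
\]
\end{itemize}
When these conditions hold, the field can be chosen symmetric.
\end{thm}

Theorem \ref{t2} follows by taking $B=I/\alpha$. Indeed, (C2) is then automatic and $N=0$, so each alternative in (C4) reads $P=0$. This proves that (i) and (iii) are equivalent. For $r\ge2$ we have $\|r^D\|\asymp r^H(\ln r)^{k-1}$ and $\|r^{-E}\|\asymp r^{-a}(\ln r)^{l-1}$, where $k$ and $l$ are the largest sizes of the Jordan blocks of $D$ and $E$ at real parts $H$ and $a$. Hence (ii) and (iii) are equivalent.

\begin{rem}
Here are some illustrations.
\begin{itemize}
\item[(i)] For $\alpha<1$, the range $H<a$ of \cite{LX11} is enlarged to $H<a/\alpha$ for every $E$. For each $\alpha$, whether the endpoint is attained depends on the Jordan structure of both $E$ and $D$.
\item[(ii)] The matrices $D$ and $B$ need not commute. If $S_1,S_2$ are any skew-symmetric matrices, then $(E,hI+S_1,bI+S_2)$ is admissible for $b\ge1/2$ and $0<h<a\max(1,b)$.
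\item[(iii)] Let $E=I$ and $B=I+N$, where $N$ is a single nilpotent Jordan block, and let $1$ be the only eigenvalue of $D$. The $N$-invariant subspaces form a chain. Thus the triple is admissible exactly when $D=I+\varphi(N)$ with $\varphi\in\mathcal P$. For $m=4$, the exponents $I+\frac12N$ and $I+\frac12N+N^2-7N^3$ occur, while $I+\frac12N-N^2$, $I+\frac12N+N^3$ and $I+N+N^2$ do not. The proofs show that $1-\lambda$ is an entropy and that $\sigma$ plays the role of a variance.
\end{itemize}
\end{rem}

\section{Restrictions on the exponents: Proofs of Theorem \ref{t1} and of necessity in Theorem \ref{t3}}

We write $X^\circ$ for the difference of two independent copies of $X$.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $V$ be the span of the supports of all $X^\circ(t)$. The projection of $X(t)$ on $V^\perp$ is non-random and continuous in $t$. We put it into $\zeta$ and take $D=0$ on $V^\perp$. Symmetrizing (\ref{woss}) gives $A(r)V=V$. So we may assume that $V=\R^m$ and that each $A(r)$ is invertible.

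Let $G$ be the group of pairs $(r,A)\in(0,\infty)\times GL(\R^m)$ such that $X(r^E\cdot)$ has the law of $AX$ plus a non-random function. That function is uniquely determined by $(r,A)$. Suppose that $(r_n,A_n)\in G$ converges in $(0,\infty)\times GL(\R^m)$ and that $t_n\to t$. By tightness the corresponding shifts at $t_n$ are bounded, and by uniqueness they converge. Thus $G$ is closed and the shift is continuous in $(r,A,t)$.

The projection of the second countable Lie group $G$ on $(0,\infty)$ is onto, hence so is its differential. Therefore the Lie algebra of $G$ contains an element $(1,D)$. Then (\ref{woss}) holds with $A(r)=r^D$ and a jointly continuous $a_r(t)$, and uniqueness gives
\begin{equation}\label{cocycle}
a_{rs}(t)=a_r(s^Et)+r^Da_s(t).
\end{equation}
For each $t$ the family $\{r^DX^\circ(t):r\le1\}$ is tight. If $\|r_n^D\|\to\infty$ with $r_n\le1$, a limit point of $r_n^D/\|r_n^D\|$ would annihilate every $X^\circ(t)$, contrary to $V=\R^m$. Hence $D\in M(\R^m)$.

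Write $\R^m=V_0\oplus V_+$ according to the eigenvalues of $D$ with zero and with positive real part, as in \cite{HM82,DMP17}. It suffices to find, on each summand, a continuous solution of
\begin{equation}\label{drift}
a_r(t)=\zeta(r^Et)-r^D\zeta(t).
\end{equation}

On $V_+$, let $l(t)=\tau(t)^{-E}t$ and $\zeta(t)=a_{\tau(t)}(l(t))$ for $t\ne0$, as in \cite{LX11}. Then (\ref{drift}) for $t\neq0$ follows from (\ref{cocycle}). Moreover $X(t)\eqd\tau(t)^DX(l(t))+\zeta(t)$, and the first term on the right tends to $0$ in probability as $t\to0$. So $X(0)$ is constant and $\zeta$ extends continuously to $0$.

On $V_0$, the maps $r^D$ are isometries for some inner product. Letting $r\downarrow0$ in
\[
X^\circ(t)-X^\circ(0)\eqd r^{-D}\big(X^\circ(r^Et)-X^\circ(0)\big),
\]
we see that $c(t)=X(t)-X(0)$ is non-random. It is continuous and satisfies $c(r^Et)=r^Dc(t)+a_r(t)-a_r(0)$. The affine isometries $x\mapsto r^Dx+a_r(0)$ form a group preserving the law of $X(0)$. Its orbits are therefore bounded, and the circumcentre $x_0$ of an orbit is a common fixed point. Now $\zeta=c+x_0$ solves (\ref{drift}).

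For the converse take $X(t)=\xi_0+\tau(t)^D\xi_+$ and $X(0)=\xi_0$. Here $\xi_0,\xi_+$ are independent full centred Gaussian vectors in $V_0,V_+$, and the law of $\xi_0$ is invariant under all $r^D$.
\end{proof}

We turn to Theorem \ref{t3}. Passing from $X$ to $X^\circ$ preserves every property in the definition of admissibility, so from now on all fields are symmetric. For $\nu=\sum_j\theta_j\delta_{t_j}$ with $\theta_j\in\R^m$, put
\[
\Psi(\nu)=-\ln\E\exp\Big\{i\sum_j\langle\theta_j,X(t_j)\rangle\Big\},\qquad \psi(t,\theta)=\Psi(\theta\delta_t).
\]
A symmetric $B$-stable field is infinitely divisible, so $\Psi$ is finite, nonnegative and negative definite. In particular $\sqrt\Psi$ is subadditive. Let matrices act on $\nu$ through its coefficients. Then $B$-stability and $(E,D)$-self-similarity read
\begin{equation}\label{scal}
\Psi(c^{B^*}\nu)=c\Psi(\nu),\qquad \Psi\Big(\sum_j\theta_j\delta_{r^Et_j}\Big)=\Psi(r^{D^*}\nu)\qquad(c,r>0).
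\end{equation}
The first identity extends from integer $c$ to rational $c$, and then to all $c$ by continuity.

We record two facts for $B\in Q(\R^m)$. First, $X$ is proper if and only if $\psi(t,\theta)>0$ whenever $t\ne0$ and $\theta\ne0$. Indeed, if $\psi(t,\theta)=0$, then almost surely the continuous function $c\mapsto\langle c^{B^*}\theta,X(t)\rangle$ takes values in $2\pi\mathbb Z$ and tends to $0$ as $c\downarrow0$. Hence it vanishes. The converse is clear from symmetry.

Second, an integral of such functionals $\Psi$ against a positive measure, or a pointwise limit of them, is again the functional of a symmetric $B$-stable field, provided that it is locally bounded in $(\theta_j)$ for fixed $(t_j)$. Negative definiteness and the first identity in (\ref{scal}) are preserved, and that identity turns local boundedness into continuity at $0$. The theorems of Schoenberg, Bochner and Kolmogorov then apply. We call this the \emph{mixture principle}.

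\begin{lem}\label{l-alg}
An admissible triple satisfies {\rm(C1)} and {\rm(C2)}.
\end{lem}

\begin{proof}
Fix $t\ne0$. By Sharpe's theorem \cite{S69}, an exponent $B$ of a full operator-stable law satisfies $B-\frac12I\in M(\R^m)$. Since $X(0)=0$, we have $r^DX(t)\to0$ in probability as $r\downarrow0$. Fullness gives $r^D\to0$. This proves (C1).

Consider the closed subgroup of $(0,\infty)^2\times GL(\R^m)$ formed by the triples $(r,c,A)$ with $c\Psi(\sum\theta_j\delta_{r^Et_j})=\Psi(A^*\nu)$ for all $\nu$. Its Lie algebra contains $(1,0,D)$ and $(0,1,B)$. The elements with $r=c=1$ form the symmetry group $K$ of $X$, which is compact because $X(t)$ is full. Let $\mathfrak k$ be the Lie algebra of $K$. Averaging with Haar measure, set
\[
D_0=\int_KADA^{-1}\,\d A,\qquad B_0=\int_KABA^{-1}\,\d A.
\]
Both commute with $K$. Since $(0,\infty)^2$ is abelian, $D-D_0$, $B-B_0$ and $Z=[D_0,B_0]$ belong to $\mathfrak k$. In particular $D_0$ commutes with $Z$, so $\operatorname{tr}Z^2=\operatorname{tr}[D_0,B_0Z]=0$. But $Z$ is skew-symmetric for a $K$-invariant inner product. Hence $Z=0$.

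The matrix $D-D_0$ is semisimple with imaginary spectrum and commutes with $D_0$. Therefore $\bar D=\bar D_0$ and $D_\el=(D_0)_\el+(D-D_0)$, and likewise for $B$. As a polynomial in $D_0$, the matrix $\bar D$ commutes with $B_0$ and with $\mathfrak k$, hence with $B$. Similarly $\bar B$ commutes with $D$. Finally, the groups $K$, $\{r^{(D_0)_\el}\}$ and $\{r^{(B_0)_\el}\}$ are relatively compact and commute with one another. So they preserve a common inner product, and $D_\el,B_\el$ are skew-symmetric for it.
\end{proof}

\begin{lem}\label{l-red}
Assume {\rm(C1)} and {\rm(C2)}. Then $(E,D,B)$ is admissible if and only if the triple $(\bar E/a,(\bar D/a)|_V,\bar B|_V)$ is admissible for every nonzero $V=V_{h,b}$.
\end{lem}

\begin{proof}
Let $T$ be the closure of $\{r^{E_\el}\}$, and let $\Gamma$ be the closed group generated by all $r^{D_\el}$ and $r^{B_\el}$. Both groups are compact. The first commutes with $\bar E$, and the second with $\bar D$ and $\bar B$. Given $\Psi$, put
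\[
\Psi'(\nu)=\int_T\int_\Gamma\Psi\Big(\sum_jA^*\theta_j\delta_{St_j}\Big)\,\d A\,\d S.
\]
Suppose that $\Psi$ satisfies (\ref{scal}) for one of the triples $(E,D,B)$ and $(\bar E,\bar D,\bar B)$. Then $\Psi'$ satisfies it for both, because the Haar measures absorb the factors $r^{E_\el}$, $r^{D_\el}$ and $c^{B_\el}$. Averaging preserves negative definiteness, continuity, stationarity of increments and positivity of $\psi$. Hence the two triples are admissible simultaneously.

Replacing $r$ by $r^{1/a}$ divides $\bar E$ and $\bar D$ by $a$. To pass from $\R^m$ to the spaces $V_{h,b}$ we project, and to pass back we add independent fields.
\end{proof}

It remains to prove Theorem \ref{t3} in the following \emph{reduced setting}: the eigenvalues of $E$ are real, $a=1$, and on the state space $V$
\[
D=hI+P,\qquad B=bI+N,
\]
where $P,N$ are commuting nilpotent matrices, $h>0$, $b\ge1/2$, and $N=0$ if $b=1/2$.

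Put $\omega(\theta)=|\theta|^2$ if $b=1/2$. If $b>1/2$, take a basis $(e_j)$ of $V$ and put
\[
\omega(\theta)=\sum_j\int_0^\infty\big(1-\cos\langle\theta,c^Be_j\rangle\big)c^{-2}\,\d c.
\]
Then $\e^{-\omega}$ is the characteristic function of a full symmetric vector $\xi$, and $\omega(c^{B^*}\theta)=c\,\omega(\theta)$. Thus $\omega\asymp\tau_{B^*}$, and for each small $\varepsilon>0$
\begin{equation}\label{om}
\omega(\theta)\le C\max\big(|\theta|^{1/b-\varepsilon},|\theta|^{1/b+\varepsilon}\big).
\end{equation}

\begin{lem}\label{l-growth}
In the reduced setting, admissibility implies $h\le\max(1,b)$. If equality holds, then $E-I\in M(\R^d)$, and moreover $P=0$ if $b<1$ and $P=N$ if $b>1$.
\end{lem}

\begin{proof}
The function $\psi$ is continuous and positive on the compact set $\{\tau=1\}\times\{\omega=1\}$. So (\ref{scal}) gives
\begin{equation}\label{comp}
\psi(t,\theta)\asymp\omega\big(\tau(t)^{D^*}\theta\big),\qquad t\ne0.
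\end{equation}
Let $r=r(n,t)=\tau(nt)/\tau(t)$. We use the fact that $X(nt)$ is a sum of $n$ increments distributed as $X(t)$. The constants below do not depend on $n$ or $t$.

{\bf Case $b<1$.} For a symmetric real variable $Y$,
\[
\E|Y|=\frac2\pi\int_0^\infty\big(1-\E\e^{isY}\big)s^{-2}\,\d s.
\]
With (\ref{om}) this shows that $\eta\mapsto\E|\langle\eta,\xi\rangle|$ is finite, hence a norm. With (\ref{comp}) it gives $\E|\langle\theta,X(t)\rangle|\asymp|\tau(t)^{D^*}\theta|$. The triangle inequality now yields $\|n^{-1}r^D\|\le C$.

{\bf Case $b=1$.} The image of $X$ in $V/NV\ne\{0\}$ is a proper symmetric $1$-stable field. Its functional $\Psi$ is a seminorm, and its $\psi(t,\theta)$ is comparable to $|\tau(t)^{D^*}\theta|$. Hence $\|n^{-1}r^D\|\le C$ on $V/NV$.

{\bf Case $b>1$.} By (\ref{om}) and (\ref{comp}), $\psi(t,s\theta)=o(s^2)$ as $s\to\infty$, so there is no Gaussian part. If $\Lambda$ is the L\'evy measure of $(X(t_j))_j$, then
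\[
\widetilde\Psi(\nu):=\int_\R\frac{\Psi(s\nu)}{\pi(1+s^2)}\,\d s=\int\Big(1-\e^{-|\sum_j\langle\theta_j,x_j\rangle|}\Big)\Lambda(\d x),
\]
which is subadditive in $\nu$. The same transform of $\omega$ is finite and continuous by (\ref{om}). It is also positive off $0$ and has the homogeneity of $\omega$, so it is comparable to $\omega$. Thus (\ref{comp}) holds for $\widetilde\Psi(\theta\delta_t)$ too, and
\[
\omega\big(\tau(nt)^{D^*}\theta\big)\le Cn\,\omega\big(\tau(t)^{D^*}\theta\big)=C\omega\big(n^{B^*}\tau(t)^{D^*}\theta\big).
\]
It follows that $\|n^{-B}r^D\|\le C$.

In all three cases, taking spectral radii gives $r^h\le Cn^{\max(1,b)}$. If $Et=t$, then $r=n$, whence $h\le\max(1,b)$.

Suppose that equality holds. With $Et=t$ we find that $n^P$ is bounded if $b<1$, and that $n^{P-N}$ is bounded if $b>1$. These are polynomials in $\ln n$, so $P=0$ and $P=N$ respectively. We also have $\tau(nt)\le Cn\tau(t)$ for every $t$. If $(E-I)t=v\ne0$ and $Ev=v$, then $\tau(nt)/n=\tau(t-v\ln n)\to\infty$, which is a contradiction. Hence $E-I\in M(\R^d)$.
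\end{proof}

Only the case $h=b=1$ of (C4) is left. We need an elementary lemma, in which $Y$ itself need not be integrable.

\begin{lem}\label{l-cob}
Let $Y,Y'$ be real random variables with the same law, and let $Y'-Y$ be integrable. Then $\E(Y'-Y)=0$. If also $\E[Y'-Y\mid Y]=0$, then $Y'=Y$ a.s.
\end{lem}

\begin{proof}
For the first claim, truncate both variables at $\pm K$ and use dominated convergence. Applying that claim to $g(Y)$ and $g(Y')$, where $g(y)=\sqrt{1+y^2}$, we get $\E[g(Y')-g(Y)-g'(Y)(Y'-Y)]=0$. Strict convexity gives the second claim.
\end{proof}

\begin{prop}\label{p-crit}
In the reduced setting with $h=b=1$, admissibility implies that the spaces $\ker(P-\varphi(N))$, $\varphi\in\mathcal P$, span $V$.
\end{prop}

\begin{proof}
By restricting $X$ to a line on which $E=I$, we may assume $d=1$ and $E=1$. Let $V'$ be the span in question, and suppose that $V'\ne V$. Since $V'$ is invariant under the commuting nilpotent maps $N$ and $P$, also $V'+NV+PV\ne V$. Choose a linear form $\ell\ne0$ which vanishes on $V'+NV+PV$. We shall find $e\in V'$ with $\ell e=1$. The argument has seven steps.

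\smallskip
(1) \emph{The L\'evy measure.} Let $\mathcal D$ be the set of dyadic subintervals of $J_*=[0,1]$, and let $J_0,J_1$ be the two halves of $J_*$. The increments of $X$ over the intervals in $\mathcal D$ form a countable infinitely divisible family. Such a family has a unique L\'evy measure $\Lambda$ on $V^{\mathcal D}\setminus\{0\}$, whose finite-dimensional projections, with the origin removed, are the usual L\'evy measures \cite[Theorem 2.8]{R18}.

For $f\in V^{\mathcal D}$ and $i=0,1$, define $(Z_if)(J)=2^Df((i+J)/2)$. By the properties of $X$ and uniqueness:
\begin{itemize}
\item $\Lambda$-a.e.\ $f$ is additive, that is, $f(J)$ is the sum of the values of $f$ on the halves of $J$;
\item the image of $\Lambda$ under $c^B$ is $c\Lambda$;
\item the image of $\Lambda$ under $Z_i$, with the origin removed, is $\Lambda$.
\end{itemize}

Call a Borel function $F:V^{\mathcal D}\to[0,\infty)$ \emph{homogeneous} if $F(c^Bf)=cF(f)$, and put $\Lambda[F]=\Lambda\{F>1\}$. For a set $A$ invariant under all $c^B$ we have $\Lambda(A\cap\{F>y\})=y^{-1}\Lambda(A\cap\{F>1\})$. Hence, for every invariant function $G\ge0$,
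\begin{equation}\label{polar}
\Lambda[FG]=\int_{\{F>1\}}G\,\d\Lambda.
\end{equation}
Taking $F=F_1+F_2$ and $G=F_i/F$ shows that $\Lambda[\,\cdot\,]$ is additive. It is also positively homogeneous and satisfies $\Lambda[F\circ Z_i]=\Lambda[F]$, and $\Lambda[F]=0$ only if $F=0$ a.e. Finally $\Lambda[\tau_B(f(J))]<\infty$, because a L\'evy measure on $V$ is finite away from the origin.

\smallskip
(2) \emph{Monotonicity.} Choose subspaces $\{0\}=U_0\subset U_1\subset\dots\subset U_n=V$ with $\dim U_j=j$, $U_{n-1}=\ker\ell$ and $NU_j+PU_j\subset U_{j-1}$. Let $\ell_j$ be a linear form on $U_j$ with kernel $U_{j-1}$, with $\ell_n=\ell$. Put $F_j(v)=|\ell_jv|$ for $v\in U_j$ and $F_j(v)=0$ otherwise. Then $F_j(c^Bv)=F_j(c^Dv)=cF_j(v)$ and $F_j\le C\tau_B$. We claim that, for all $j$,
\begin{equation}\label{mono}
F_j(f(J_*))=F_j(f(J_0))+F_j(f(J_1))\qquad\Lambda\text{-a.e.}
\end{equation}
By (1), both sides have the same finite value of $\Lambda[\,\cdot\,]$. So it suffices to prove ``$\le$'', which we do by downward induction on $j$. If $f(J_*)\notin U_j$, the left side is zero. If $f(J_*)\in U_j$, then (\ref{mono}) for the larger indices gives $f(J_0),f(J_1)\in U_j$, and the triangle inequality applies.

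By (1), the identities (\ref{mono}) hold a.e.\ for every dyadic interval and its halves. Write $\mu(J)=\ell f(J)$. The case $j=n$ shows that, a.e., each $\mu(J)$ is zero or has the sign of $\mu(J_*)$. If $\mu(J)\ne0$ and $\mu$ vanishes on a half of $J$, the cases $j<n$ show that $f$ vanishes on that half. If $f(J)=0$, then $f$ vanishes on both halves. Consequently, a.e.\ on $\{\mu(J_*)>0\}$,
\begin{equation}\label{pos}
\mu(J)\ge0\ \text{ for all }J\in\mathcal D,\qquad\text{and }\ f(J)=0\ \text{ whenever }\mu(J)=0.
\end{equation}

\smallskip
(3) \emph{A stationary chain.} The variable $\ell X(1)$ is a nondegenerate symmetric Cauchy variable, so $c_0=\Lambda\{\mu(J_*)>1\}\in(0,\infty)$. Let $\P$ be the image of $c_0^{-1}\Lambda|_{\{\mu(J_*)>1\}}$ under $f\mapsto\mu(J_*)^{-B}f$. Under $\P$ we have (\ref{pos}) and $\mu(J_*)=1$. Given $f$, choose $i\in\{0,1\}$ with probability $p_i=\mu(J_i)$, and put
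\[
f'=(2p_i)^{-B}Z_if,\qquad S=\ln(2p_i).
\]

Then $f'$ has the same law as $f$. To see this, for Borel $G\ge0$ let $\widehat G(f)=\mu(J_*)G(\mu(J_*)^{-B}f)$ if $\mu(J_*)>0$, and $\widehat G(f)=0$ otherwise. By (\ref{polar}), $c_0\E G(f)=\Lambda[\widehat G]$. For $G_1(f)=\E[G(f')\mid f]$, the sign property in (2) gives $\widehat G_1=\frac12(\widehat G\circ Z_0+\widehat G\circ Z_1)$ a.e. Hence $\E G_1(f)=\E G(f)$.

A prime on a random variable will mean that it is evaluated at $f'$. Put $u=f(J_*)$ and $r=\tau_B(u)$. From (\ref{polar}) and the additivity of $f$ we obtain
\begin{equation}\label{mart}
\ell u=1,\qquad\E r<\infty,\qquad u=\E\big[\e^{SN}2^{-P}u'\mid f\big].
\end{equation}
Conditional expectations given $f$ are sums of at most two terms, so they always exist. Since $p|\ln p|^j$ is bounded on $(0,1]$, each $\E[|S|^j\mid f]$ is bounded by a constant.

Suppose that a Borel function of $f$ takes a.s.\ the same value at $f$ and at $f'$. Conditionally on almost any value of this function, $f$ and $f'$ still have the same law, the transition rule is unchanged, and (\ref{pos}) and (\ref{mart}) hold. These are the only properties used below. We may therefore treat such a function as a constant.

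\smallskip
(4) \emph{Reduction to one Jordan block.} Let $M$ be the smallest subspace which contains all values of $f$ and is invariant under $N$ and $P$. Then $M'\subset M$, and their dimensions have the same law. So $M'=M$ a.s., and we may assume that $M$ is non-random.

On $M/NM$ the map $c^B$ is multiplication by $c$. Hence the class $\bar u$ of $u$ in this quotient satisfies $|\bar u|\le Cr$, and $\bar u=2^{-P}\E[\bar u'\mid f]$. Let $M_1=NM+PM$. Lemma \ref{l-cob}, applied to coordinates on $M/M_1$, gives $u'-u\in M_1$ a.s. When iterated, the chain visits each $J$ with probability $\mu(J)$. Together with (\ref{pos}), this gives $f(J)\in\mu(J)u+M_1$ for all $J$. Thus $M=\R u+M_1$.

Let $e\in M$ represent $\E\bar u$. Then $\ell e=1$, so $M=\R e+M_1$. By nilpotence, $M$ is spanned by the vectors $N^iP^je$. Also $2^P\E\bar u=\E\bar u$, which gives $Pe\in NM$. Hence $PM\subset NM$ and $M=\R e+NM$. It follows that $M$ has a basis $e,Ne,\dots,N^{k-1}e$, and that
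\[
P=\varphi(N)\quad\text{on }M
\]
for a polynomial $\varphi$ of degree less than $k$ with $\varphi(0)=0$. It remains to prove $\varphi\in\mathcal P$, since then $e\in V'$. We may assume $k\ge2$.

\smallskip
(5) \emph{The linear coefficient.} Identify $M$ with $\R[x]/(x^k)$, so that $e=1$ and $N$ is multiplication by $x$. Write
\[
u=1+yx+u_2x^2+\cdots,\qquad\varphi(x)\ln2=\beta_1x+\beta_2x^2+\cdots,\qquad s=S-\beta_1.
\]
Then (\ref{mart}) becomes
\begin{equation}\label{mart2}
u=\E\big[\exp(sx-\beta_2x^2-\cdots)\,u'\mid f\big].
\end{equation}
Since $r^{-B}u$ lies in a compact set,
\begin{equation}\label{coef}
\text{every coefficient of }\ \e^{-x\ln r}u\ \text{ is }O(r).
\end{equation}
The constant coefficient shows that $r$ is bounded away from $0$. The next one gives $1+|y|\le Cr$. So $y$ is integrable, and by (\ref{mart2})
\[
\Delta:=y'+s-y\quad\text{satisfies}\quad\E[\Delta\mid f]=0.
\]
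Taking expectations, we get $\beta_1=\E S=\ln2+\E\sum_ip_i\ln p_i$. Therefore $\lambda:=\beta_1/\ln2$ lies in $[0,1]$. This finishes the proof if $k=2$, so let $k\ge3$.

If $\lambda=0$, then $p_0=p_1=1/2$ a.s. If $\lambda=1$, then $\{p_0,p_1\}=\{0,1\}$ a.s. In both cases $s=0$, and Lemma \ref{l-cob} gives $\Delta=0$ a.s. In view of (\ref{classP}), two statements are left to prove: $\beta_2\ge\frac12\E\Delta^2$, and $\beta_j=0$ for all $j\ge2$ if $\Delta=0$ a.s.

\smallskip
(6) \emph{The inequality $\beta_2\ge\frac12\E\Delta^2$.} Neither $u_2$ nor $y^2$ is known to be integrable, so we truncate. For $K\ge1$ let
\[
H_K(v)=\int_0^{|v|}(w\wedge K)\,\d w,\qquad g_K(v)=v\ln(1+|v|/K),\qquad L_K=H_K+g_K.
\]
By (\ref{coef}), $u_2-y\ln r=O(r)$. Since $1+|y|\le Cr$, we also have $y\ln(r/(1+|y|))=O(r)$. Thus $u_2-g_1(y)$ is integrable. Moreover $|L_K(v)-g_1(v)|\le(K+\ln K)|v|$, so $u_2-L_K(y)$ is integrable too.

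Let $y_i,s_i$ be the values of $y',s$ when $i$ is chosen. All sums below are over the indices with $p_i>0$. The coefficient of $x^2$ in (\ref{mart2}) reads $\beta_2=\E[u_2'+sy'+s^2/2\mid f]-u_2$. Since $u_2-L_K(y)$ and $u_2'-L_K(y')$ have equal means,
\[
\beta_2=\E\Theta_K,\qquad\Theta_K:=\sum_ip_i\big(L_K(y_i)+s_iy_i+s_i^2/2\big)-L_K(y).
\]
As $K\to\infty$ we have $L_K(v)\to v^2/2$, and hence
\[
\Theta_K\to\frac12\sum_ip_i(y_i+s_i)^2-\frac12y^2=\frac12\E[\Delta^2\mid f].
\]
By Fatou's lemma it suffices to show that $\Theta_K\ge-14R$, where $R=1+\sum_ip_i|y_i|$ is integrable.

Put $\bar y=\sum_ip_iy_i$. We have $s_i=\ln p_i+\gamma$ with $0\le\gamma\le\ln2$. So $|y-\bar y|=|\sum_ip_is_i|\le1$ and $|y|\le R$. In particular $|H_K(y)-H_K(\bar y)|\le R$ and $\gamma\bar y\ge-R$. For $0<|v|\le R$,
\[
|g_K(v)-v\ln(1+R/K)|\le|v|\ln(R/|v|)\le R.
\]
Using this for $v=y$ and for $v=p_iy_i$, we get $g_K(y)\le\sum_ig_K(p_iy_i)+4R$. Consequently $\Theta_K\ge-6R+\sum_iT_i$, where
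\[
T_i=p_i\int_{\bar y}^{y_i}\big(H_K'(v)-H_K'(\bar y)\big)\,\d v-p_iy_i\ln\frac{K+p_i|y_i|}{p_i(K+|y_i|)}.
\]
The integral and the logarithm are both nonnegative. So $T_i\ge0$ if $y_i\le0$.

If $y_i>0$, put $w=p_iy_i$ and $\kappa=y_i\wedge K$. The fraction is at most $1+\min(1/p_i,K/w)=1+\kappa/w$. The subtracted term is therefore at most $\min(\kappa,\sqrt{w\kappa})$. If $\kappa\le4R$, this gives $T_i\ge-4R$. If $\kappa>4R$, then $|\bar y|<\kappa/4$, and the integrand is at least $\kappa/4$ on $[y_i/2,y_i]$. Hence $T_i\ge w\kappa/8-\sqrt{w\kappa}\ge-2$. In every case $T_i\ge-4R$, as required.

\smallskip
(7) \emph{The case $\Delta=0$ a.s.} Put $z=\e^{-yx}u=\sum_{l<k}z_lx^l$, so that $z_0=1$ and $z_1=0$. Since $y'+s=y$, equation (\ref{mart2}) becomes
\[
z=\exp(-\beta_2x^2-\cdots)\,\E[z'\mid f].
\]
We show by induction on $j$, $2\le j<k$, that $\beta_j=0$ and $z_j'=z_j$ a.s. By the induction hypothesis and the end of (3), we may take $z_0,\dots,z_{j-1}$ to be constants, and
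\[
\E[z_j'-z_j\mid f]=\beta_j.
\]
By Lemma \ref{l-cob}, it is enough to prove that $z_j'-z_j$ is integrable.

Let $q(v)=\sum_{l<j}z_lv^{j-l}/(j-l)!$, a polynomial of degree $j$. The coefficients of $x^{j-1}$ and $x^j$ in (\ref{coef}) give
\[
\frac{\d q}{\d v}(y-\ln r)=O(r),\qquad z_j+q(y-\ln r)=O(r).
\]
The first relation implies $\rho:=(1+|y|)^{j-1}\le Cr$. With $\delta=|\ln(r/\rho)|$ it follows that
\[
|q(y-\ln r)-q(y-\ln\rho)|\le C\rho(1+\delta)^j\le Cr.
\]
Hence $z_j+G(y)$ is integrable, where $G(v)=q\big(v-(j-1)\ln(1+|v|)\big)$. The same holds for $z_j'+G(y')$, which has the same law. Finally $y'=y-s$, so
\[
|G(y')-G(y)|\le C\rho(1+|s|)^j.
\]
The conditional expectation of the right side given $f$ is at most $Cr$. Thus $z_j'-z_j$ is integrable, and the induction is complete.

We have shown that $\varphi\in\mathcal P$. So $e\in V'$ and $\ell e=1$, contrary to the choice of $\ell$.
\end{proof}

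Lemmas \ref{l-alg}--\ref{l-growth} and Proposition \ref{p-crit} prove that (C1)--(C4) are necessary.

\section{Realization of the exponents: Proof of sufficiency in Theorem \ref{t3}}

We keep $V$, $D=hI+P$, $B=bI+N$, $\omega$ and $\xi$ as in the reduced setting. The first lemma treats strict inequality in (C3). In it we do not normalize $a$.

\begin{lem}\label{l-sub}
If $0<h<a\max(1,b)$, then $(E,D,B)$ is admissible.
\end{lem}

\begin{proof}
Let $g(y)=(1-|y|)^+$ if $b\le1$, and let $g$ be the indicator function of $[0,1]^d$ if $b>1$. Define
\begin{equation}\label{pulse}
\Psi(\nu)=\int_0^\infty\int_{\R^d}\omega\Big(\sum_j\big[g(r^{-E}t_j-y)-g(-y)\big]r^{D^*}\theta_j\Big)\,\d y\,\frac{\d r}r.
\end{equation}
Let the $t_j$ and $\theta_j$ range over bounded sets. The inner integrand vanishes outside a set of $y$ of bounded measure. By (\ref{om}), for $r\le1$ the inner integral is at most $Cr^{(h-\varepsilon)(1/b-\varepsilon)}$.

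For $r\ge1$ we have $|r^{-E}t_j|\le Cr^{-a+\varepsilon}$ and $\|r^D\|\le Cr^{h+\varepsilon}$. If $b\le1$, then $h<a$ and $g$ is Lipschitz, so the inner integral is at most $Cr^{(h-a+2\varepsilon)(1/b-\varepsilon)}$. If $b>1$, then $h/b<a$ and the integrand vanishes outside a set of measure $Cr^{-a+\varepsilon}$. So the inner integral is at most $Cr^{-a+\varepsilon+(h+\varepsilon)(1/b+\varepsilon)}$. For small $\varepsilon$, all these bounds are integrable against $\d r/r$.

Since $D$ and $B$ commute, the mixture principle shows that $\Psi$ defines a symmetric $B$-stable field. A translation of $y$ shows that its increments are stationary, and a dilation of $r$ gives the second identity in (\ref{scal}).

For $\nu=\theta\delta_t$ and fixed $r$, the inner integral tends to $0$ as $t\to0$. By dominated convergence $\psi(t,\theta)\to0$, which gives stochastic continuity. A nonzero function with compact support differs from each of its nontrivial translates on a set of positive measure. Hence $\psi(t,\theta)>0$ for $t\ne0$ and $\theta\ne0$, and the field is proper.
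\end{proof}

The second lemma supplies the boundary exponents at $b=1$.

\begin{lem}\label{l-casc}
Let $d=1$, $B=I+N$ and $D=I+\varphi(N)$ with $\varphi\in\mathcal P$. Then $(1,D,B)$ is admissible.
\end{lem}

\begin{proof}
If $\varphi(x)=x$, take the two-sided L\'evy process with $X(1)\eqd\xi$. Otherwise $\lambda<1$ in (\ref{classP}), and we proceed in three steps.

\smallskip
(1) \emph{The weights.} We claim that there are an integer $n\ge2$ and a random variable $W\ge0$ with finitely many values such that $A=n^{-D}W^B$, with $0^B=0$, satisfies
\begin{equation}\label{weights}
\E W=1,\qquad\E A=n^{-1}I,\qquad n\,\E\|A\|^2<1.
\end{equation}
Let $k=\dim V$ and $L=\ln n$. We first find, for all large $n$, a variable $S=\lambda L+\sqrt L\,\eta$, with $\eta$ taking values in a finite set independent of $n$, such that
\begin{equation}\label{jets}
\E\e^{xS}\equiv\e^{L\varphi(x)}\pmod{x^k}.
\end{equation}
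If $\varphi(x)=\lambda x$, take $\eta=0$. Otherwise (\ref{jets}) means that
\[
\E\e^{x\eta}\equiv\exp\big(\sigma x^2+L^{-1/2}x^3\chi(x/\sqrt L)\big)\pmod{x^k}.
\]
This prescribes the moments of $\eta$ of orders $0,\dots,k-1$. As $n\to\infty$ they converge to those of the normal law $N(0,2\sigma)$. Gaussian quadrature gives $k$ distinct points and strictly positive weights with these normal moments. The Vandermonde matrix of the points is invertible. So, for large $n$, nearby weights on the same points have the prescribed moments, and they are still positive.

For large $n$ we have $S\ge0$. Give $W$ mass $\e^{-s}\P(S=s)$ at each point $\e^s$, and put the remaining mass at $0$. Then $\E W=1$, and $\E W^B=\E\e^{SN}=n^{\varphi(N)}$ by (\ref{jets}). Since $N$ is nilpotent,
\[
n\,\E\|A\|^2=n^{-1}\E\big[\e^S\|\e^{SN-L\varphi(N)}\|^2\big]\le n^{\lambda-1+o(1)}.
\]
This proves (\ref{weights}) for a large $n$, which we now fix.

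\smallskip
(2) \emph{A process on $[0,1]$.} Index the $n$-adic subintervals $J_w$ of $[0,1]$ by finite words $w$ in $\{0,\dots,n-1\}$, and write $w|i$ for the prefix of length $i$. Let $A_w$ be independent copies of $A$. Put $F_0(t)=tI$ and
\[
F_l(t)=\sum_{|w|=l}n^l\,\big|J_w\cap[0,t]\big|\,A_{w|1}A_{w|2}\cdots A_{w|l},\qquad0\le t\le1.
\]
The difference $F_{l+1}(t)-F_l(t)$ is a linear combination, with coefficients in $[0,1]$, of the $n^{l+1}$ matrices $A_{w|1}\cdots A_{w|l}(A_w-I/n)$, $|w|=l+1$. These are orthogonal in $L^2$ for the Hilbert--Schmidt inner product. Therefore
\[
\E\|F_{l+1}(t)-F_l(t)\|^2\le C\big(n\,\E\|A\|^2\big)^l.
\]
So $F_l(t)$ converges in $L^2$, uniformly in $t$, to an $L^2$-continuous limit $F(t)$. This limit commutes with $N$, and $\E F(t)=tI$. For $0\le i<n$,
\[
F\big((i+t)/n\big)-F(i/n)=A_iF^{(i)}(t),
\]
where $F^{(i)}$ is a copy of $F$ independent of $A_i$.

Define $\Psi_0(\nu)=\E\,\omega\big(\sum_jF(t_j)^*\theta_j\big)$. By (\ref{om}), it is bounded for bounded $(\theta_j)$, uniformly in the points $t_j\in[0,1]$, and it is continuous. By the mixture principle it is the functional of a symmetric $B$-stable process. Since $\E[F(t)-F(s)]=(t-s)I$,
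\begin{equation}\label{pos0}
\Psi_0\big(\theta(\delta_t-\delta_s)\big)>0\qquad(t\ne s,\ \theta\ne0).
\end{equation}
Call $\nu$ \emph{balanced} if $\sum_j\theta_j=0$. For balanced $\nu$, the recursion for $F$, the identity $\omega(W^{B^*}\theta)=W\omega(\theta)$ and $\E W=1$ give
\begin{equation}\label{disc}
\Psi_0\Big(\sum_j\theta_j\delta_{(i+t_j)/n}\Big)=\Psi_0(n^{-D^*}\nu),\qquad0\le i<n.
\end{equation}

\smallskip
(3) \emph{Averaging over positions and scales.} Let $\nu$ be balanced, with points $t_j$ in an interval of $\R$ of length $T>0$. For $0<r<1/T$ put
\begin{equation}\label{psir}
\Psi_r(\nu)=\int\Psi_0\Big(\sum_jr^{-D^*}\theta_j\delta_{y+rt_j}\Big)\,\d y,
\end{equation}
the integral being over those $y$ for which all $y+rt_j$ lie in $[0,1]$.

The integrand is bounded uniformly in $r$, $y$ and bounded $(\theta_j)$. Indeed, choose $l$ with $n^{-l-1}<rT\le n^{-l}$. The points $y+rt_j$ lie in one $n$-adic interval of length $n^{-l}$, or in two adjacent ones. In the latter case, adding and subtracting a mass at the common endpoint splits the measure into two balanced measures, each carried by one interval. Now apply (\ref{disc}) $l$ times to each piece, and use the subadditivity of $\sqrt{\Psi_0}$ and the boundedness of $(n^lr)^{-D^*}$.

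In the integral defining $\Psi_{r/n}(\nu)$, consider the $y$ for which all the points lie in $[i/n,(i+1)/n]$. By (\ref{disc}), they contribute exactly $\Psi_r(\nu)/n$ for each $i$. The remaining $y$ form a set of measure at most $rT$. Hence
\begin{equation}\label{incr}
0\le\Psi_{r/n}(\nu)-\Psi_r(\nu)\le Cr.
\end{equation}
By (\ref{incr}), the bounded function $\varepsilon\mapsto\int_\varepsilon^{n\varepsilon}\Psi_r(\nu)\,\d r/r$ is nonincreasing. So the limit
\[
\Psi(\nu)=\lim_{\varepsilon\downarrow0}\int_\varepsilon^{n\varepsilon}\Psi_r(\nu)\,\frac{\d r}r
\]
exists, and it is locally bounded in $(\theta_j)$. Adding points with zero coefficients changes the range of $y$ in (\ref{psir}) by a set of measure $O(r)$, so it does not change $\Psi(\nu)$. For general $\nu$, define $\Psi(\nu)=\Psi(\nu-(\sum_j\theta_j)\delta_0)$. By the mixture principle, $\Psi$ is the functional of a symmetric $B$-stable process on $\R$ which vanishes at $0$.

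For balanced $\nu$, translating all the $t_j$ does not change (\ref{psir}). So the increments are stationary. The identity $\Psi_r(\sum\theta_j\delta_{ct_j})=\Psi_{cr}(c^{D^*}\nu)$ shows that the process is $(1,D)$-o.s.s. Since $D\in Q(V)$, these two properties imply stochastic continuity. Finally, (\ref{pos0}) and the monotonicity in $\varepsilon$ give $\psi(t,\theta)>0$ for $t\ne0$ and $\theta\ne0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t3}]
By Lemma \ref{l-red} we may work in the reduced setting. By Lemma \ref{l-sub} we may assume $h=\max(1,b)$.

We first find a one-parameter process $Y$ which realizes $(1,D,B)$. If $b<1$, then $D=I$ by (C4), and we take $Y(t)=t\xi$. If $b>1$, then $D=B$, and we take the two-sided L\'evy process with $Y(1)\eqd\xi$. If $b=1$, finitely many nonzero spaces $\ker(P-\varphi_i(N))$, $\varphi_i\in\mathcal P$, span $V$. Each is invariant under $D$ and $B$, and Lemma \ref{l-casc} gives a process which is proper in that space. Let $Y$ be the sum of independent versions of these processes. It is $B$-stable and $(1,D)$-o.s.s., it is stochastically continuous, and its increments are stationary. It is proper because the spaces span $V$.

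By (C4), $\R^d=\ker(E-I)\oplus U$, where $U$ is $E$-invariant and all eigenvalues of $E|_U$ exceed $1$. Write $t=\sum_{i=1}^pt_iv_i+t'$, where $v_1,\dots,v_p$ is a basis of $\ker(E-I)$ and $t'\in U$. If $U\ne\{0\}$, Lemma \ref{l-sub} applied to $E|_U$ gives a field $X_U$ on $U$ which realizes $(E|_U,D,B)$. If $U=\{0\}$, put $X_U=0$. Let $Y_1,\dots,Y_p$ be copies of $Y$, independent of each other and of $X_U$, and set
\[
X(t)=\sum_{i=1}^pY_i(t_i)+X_U(t').
\]
This field is symmetric, $B$-stable, stochastically continuous and $(E,D)$-o.s.s., and its increments are stationary. For $t\ne0$ at least one of the independent summands is full. Hence $X$ is proper.
\end{proof}

Theorem \ref{t3} classifies the exponents; many different fields can share an admissible triple. The fields constructed here are in general not of the moving-average or harmonizable type of \cite{LX11,KS19}. Some change of construction is unavoidable: already for $m=1$, the harmonizable field exists and is stochastically continuous only when $0<H<a$ \cite[Theorem 4.1]{BMS07}.

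\begin{thebibliography}{99}\small

\bibitem{BDP14} C. Baek, G. Didier and V. Pipiras, On integral representations of operator fractional Brownian fields. \emph{Statist. Probab. Lett.} {\bf 92} (2014); arXiv:1403.6179.

\bibitem{BDW18} H. Bierm\'e, O. Durieu and Y. Wang, Generalized operator-scaling random ball model. \emph{ALEA} {\bf 15} (2018); arXiv:1807.00214.

\bibitem{BMS07} H. Bierm\'e, M. M. Meerschaert and H.-P. Scheffler, Operator scaling stable random fields. \emph{Stochastic Process. Appl.} {\bf 117} (2007), 312--332.

\bibitem{C01} Z. Chi, Construction of stationary self-similar generalized fields by random wavelet expansion. \emph{Probab. Theory Related Fields} {\bf 121} (2001), 269--300.

\bibitem{DMP17} G. Didier, M. M. Meerschaert and V. Pipiras, Exponents of operator self-similar random fields. \emph{J. Math. Anal. Appl.} {\bf 448} (2017); arXiv:1608.04650.

\bibitem{F08} H. Furstenberg, Ergodic fractal measures and dimension conservation. \emph{Ergodic Theory Dynam. Systems} {\bf 28} (2008), 405--422.

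\bibitem{HM82} W. N. Hudson and J. D. Mason, Operator-self-similar processes in a finite-dimensional space. \emph{Trans. Amer. Math. Soc.} {\bf 273} (1982), 281--297.

\bibitem{KP76} J.-P. Kahane and J. Peyri\`ere, Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.} {\bf 22} (1976), 131--145.

\bibitem{KS19} D. Kremer and H.-P. Scheffler, Operator-stable and operator-self-similar random fields. \emph{Stochastic Process. Appl.} {\bf 129} (2019); arXiv:1711.08648.

\bibitem{L62} J. Lamperti, Semi-stable stochastic processes. \emph{Trans. Amer. Math. Soc.} {\bf 104} (1962), 62--78.

\bibitem{LX11} Y. Li and Y. Xiao, Multivariate operator-self-similar random fields. \emph{Stochastic Process. Appl.} {\bf 121} (2011), 1178--1200; arXiv:1104.0059.

\bibitem{R18} J. Rosi\'nski, Representations and isomorphism identities for infinitely divisible processes. \emph{Ann. Probab.} {\bf 46} (2018); arXiv:1607.07862.

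\bibitem{ST94} G. Samorodnitsky and M. S. Taqqu, \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall, New York, 1994.

\bibitem{S91} K. Sato, Self-similar processes with independent increments. \emph{Probab. Theory Related Fields} {\bf 89} (1991), 285--300.

\bibitem{S69} M. Sharpe, Operator-stable probability distributions on vector groups. \emph{Trans. Amer. Math. Soc.} {\bf 136} (1969), 51--65.

\bibitem{SSH22} J. Shen, S. Stoev and T. Hsing, Tangent fields, intrinsic stationarity, and self similarity. \emph{Electron. J. Probab.} {\bf 27} (2022), 1--56.

\bibitem{T91} S. Takenaka, Integral-geometric construction of self-similar stable processes. \emph{Nagoya Math. J.} {\bf 123} (1991), 1--12.

\end{thebibliography}

\end{document}
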